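# Cooling two-component fermions to the entropy limit in a bilayer optical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Goto and Danshita [Phys. Rev. A **96**, 063602 (2017)] found numerically that weakening the spin exchange in one layer of a Hubbard bilayer roughly halves the temperature of the other. We determine how far and how fast such a closed bilayer can be cooled. We construct a scheme of spin-independent pulses and prove that it approaches the lowest temperature allowed by entropy conservation. The proof covers layers of dimension $d=1,2$ at any repulsion, and the duration is independent of the system size. The lowest temperature is zero if the initial entropy per site is below $\ln 2$. In that case, site-resolved pulses make the whole target layer pure, with defect probability $\varepsilon$, in a time $O[(\ln 1/\varepsilon)^{1/d+\eta}]$ for any $\eta>0$. Both the threshold $\ln2$ and the exponent $1/d$ are optimal. With an additional staggered field, the target comes within $\varepsilon$ of the Hubbard ground-state energy density in a time polynomial in $1/\varepsilon$.

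## I. Introduction

Two-component fermions in optical lattices realize the Hubbard model with hopping $t$ and repulsion $U$. Its most interesting behavior appears far below the spin-exchange scale $J=4t^2/U$, and reaching that regime is a central difficulty for quantum simulators. Experiments have reached $T\approx0.25t$ by redistributing entropy [1]. They have since reached $T\approx0.05t$ at half filling by converting a band insulator of very low entropy [2].

Kantian, Langer, and Daley proposed to use one layer of a bilayer as a coolant for the other [3]. Goto and Danshita adapted this idea to the fermionic Mott insulator [4]. Their spin-exchange-variation (SEV) scheme lowers $J$ in the coolant, and it roughly halves the target temperature in simulations of ladders with up to ten rungs. Repeating it $l$ times takes $2^l$ layers. Related proposals rescale the Hamiltonian of a bath region [5] or dope the system isentropically [6]. Their predictions rest on numerical calculations or on the assumption that the system stays in equilibrium.

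Rigorous results reach much lower energies, but they start from a supply of pure states. Yu, Chen, and Lin prepare ground states of gapped, weakly interacting fermions in polylogarithmic time, using two empty bath modes per system mode [7]. Rayudu, Misawa, Zhao, and Takahashi prove a gap for the half-filled Hubbard model in a staggered field, which permits adiabatic preparation from a pure state [8]. These results leave open what can be achieved when the only coolant is as hot as the target and correlated with it.

In this paper, we answer this question. One such coolant layer suffices to cool the target by an arbitrary factor whenever the initial entropy per site $s_0$ is below $\ln2$. This condition holds at any fixed $T/J$ once $U/t$ is large enough. For larger $s_0$ we find the exact lowest temperature. We also determine the optimal exponent of the purification time. We use no bath, measurement, or thermalization hypothesis. In exchange, the scheme needs more control than the SEV ramp.

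Our starting point is data compression [9], which Schulman and Vazirani turned into a method for cooling a closed set of qubits [10]. Algorithmic cooling of lattice atoms was studied in Ref. [11]. The new task is to reach the entropy bound at nearly optimal speed from a correlated quantum Gibbs state, with local operations that conserve charge and spin.

Section II defines the model and the scheme, and Sec. III develops three tools. Section IV states and proves the results, and Sec. V concludes.

## II. Model and pulse sequences for cooling

A site is $u=(X,x)$, where $X=A$ is the target and $X=B$ is the coolant. The position $x$ runs over a periodic chain ($d=1$) or square lattice ($d=2$). Its side $L$ is a power of two, large enough to contain the blocks used below. We set $\hbar=k_B=1$ and write

$$K_{uv}=\sum_\sigma c^\dagger_{u\sigma}c_{v\sigma},\qquad n_u=n_{u\uparrow}+n_{u\downarrow},\qquad D_u=n_{u\uparrow}n_{u\downarrow}.$$

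The initial Hamiltonian is that of Ref. [4],

$$H_0=-t\sum_{\langle uv\rangle}(K_{uv}+K_{vu})+U\sum_u\left(n_{u\uparrow}-\tfrac12\right)\left(n_{u\downarrow}-\tfrac12\right),\tag{1}$$

where $U\ge0$ and the bonds include the rungs. Its restriction to layer $A$ is $H_A$.

The initial state is $\rho=e^{-\beta H_0}/Z$ on Fock space, which is half filled on average. Restricting it to a particle-number sector multiplies the error probabilities below by at most the inverse weight of that sector.

Let $\psi(\beta)=\lim_L(2L^d)^{-1}\ln Z$. We call a temperature *regular* if $\psi$ is differentiable there. All positive temperatures are regular for $d=1$ [12], and all but countably many are regular for $d=2$, by convexity. We assume that $T=1/\beta$ is regular. The initial energy and entropy per site then converge to $e_0=-\psi'$ and $s_0=\psi+\beta e_0$.

An *elementary pulse* on a bond $\langle uv\rangle$ is $e^{-i\phi O}$ with

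$$O\in\{K_{uv}+K_{vu},\ n_u-n_v,\ D_u-D_v\},\tag{2}$$

all other couplings being off. These operators have integer spectra, so every pulse takes a bounded time. The hopping pulse with $\phi=\pi/2$ swaps the two sites, up to the phase $(-i)^{n_u+n_v}$. We consider two levels of control.

- With *addressed control*, elementary pulses on disjoint bonds run in parallel, in a spatially periodic pattern.
- With *global control*, one varies only the rung hopping $t_\perp$, the coolant interaction $U_B$, the coolant hopping $t_B$ on the even or odd bonds of each axis, and the offset $\sum_x(E+\mathbf F\cdot x)n_{(B,x)}$. Relative to Ref. [4], this adds a double-well superlattice and a tilt $\mathbf F$ in the coolant.

Our entropy-compression (EC) scheme has three stages. First, cells of fixed size are compressed, so that part of each cell is usually in a known state. Second, a few of these parts are purified to high accuracy. Third, the purified parts serve as workspace for sorting the others, which enlarges the workspace until it can fill layer $A$. The pulse sequence is fixed in advance.

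Constants $C$ and $c$ are positive and independent of $L$ and of the accuracy $\varepsilon$.

## III. Analytical methods

We call an operator or subspace *invariant* if it respects the particle number $N$ and spin rotations. The Fock space of $M$ sites decomposes as $\bigoplus_{N,S}\mathbb C^{2S+1}\otimes\mathcal M_{N,S}$, where [13]

$$\dim\mathcal M_{N,S}=\frac{2S+1}{M+1}\binom{M+1}{N/2-S}\binom{M+1}{N/2+S+1}.\tag{3}$$

For $|N-M|\le aM$, $S\le aM$, and $2S\equiv N \pmod 2$, Stirling's formula gives

$$\dim\mathcal M_{N,S}\ge e^{M[\ln4-O(a^2)-o(1)]}.\tag{4}$$

One invariant subspace can be mapped into another by an invariant unitary exactly when none of its multiplicities is larger.

We call a sector *unsaturated* if $2S<\min(N,2M-N)$. Any state with a definite empty site and a definite doubly occupied site lies in unsaturated sectors.

**Lemma 1.** *Let $V$ be an invariant unitary on a connected cluster of at least three sites. Some finite product of elementary pulses equals $V$ on every unsaturated sector, up to a phase that depends on the sector.*

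**Lemma 2.** *A parallel layer of elementary pulses with period $\ell=2^m\ge2$ equals a product of $O(\ell^{2d})$ global pulses of bounded duration.*

The proofs are in Appendices A and B. Sector phases are a general feature of symmetric control [14], and related universality results for spin-adapted gates appear in Ref. [15]. Gradients and superlattices are used for global control of fermions in Refs. [16,17].

Next, divide the bilayer into cubic *cells* of $q^d$ rungs and $M=2q^d$ sites, with $q$ a power of two. Let $H_c$ be the Hamiltonian of an isolated cell $c$. For small $\gamma>0$, let $\Pi_c$ be the joint spectral projector onto

$$H_c\le(e_0+\gamma)M,\qquad |N-M|\le\gamma M,\qquad S\le\gamma M.\tag{5}$$

Its range is invariant and contains only unsaturated sectors.

**Lemma 3.** *Fix $\gamma$. As $q\to\infty$, $\operatorname{rank}\Pi_c\le e^{M[s_0+\beta\gamma+o(1)]}$. Moreover, there is $p=p(q)\to0$, independent of $L$, such that every set $\mathcal C$ of cells satisfies*

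$$\operatorname{Tr}\Big[\rho\prod_{c\in\mathcal C}(1-\Pi_c)\Big]\le p^{|\mathcal C|}.\tag{6}$$

*Proof.* The rank is at most $e^{\beta(e_0+\gamma)M}\operatorname{Tr}e^{-\beta H_c}$, which gives the first claim.

For the second, begin with the Gibbs state of an isolated cell. For $0<\nu<\beta$, the exponential Markov inequality gives

$$\Pr[H_c>(e_0+\gamma)M]\le e^{M[\psi(\beta-\nu)-\psi(\beta)-\nu(e_0+\gamma)+o(1)]}.$$

By regularity, the exponent is negative for small $\nu$.

The same argument applies to $S^z$. Indeed, the Mermin–Wagner theorem for Hubbard chains and films states that, for either sign of $U$, the pressure has zero derivative at zero magnetic field [18]. It also applies to $N-M$, since a particle–hole transformation of one spin component exchanges $N-M$ with $2S^z$ and reverses $U$. Spin symmetry gives $\Pr[S>\gamma M]\le(M+1)\Pr[S^z>\gamma M]$. Hence a large isolated cell violates Eq. (5) with probability at most $e^{-cM}$.

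Now write $H_0=H'+Y$, where $Y$ contains the bonds leaving the cells of $\mathcal C$. The norms of these terms sum to $v\le C|\mathcal C|q^{d-1}$. For each such term $O$, locality gives $\|\mathrm{ad}_{H'}^m O\|\le m!\,C^m\|O\|$, as in Ref. [19]. There is therefore a $\theta\in(0,1)$, independent of $q$, $\mathcal C$, and $L$, such that $\|e^{yH'}Ye^{-yH'}\|\le2v$ for $0\le y\le\theta\beta/2$. By Grönwall's inequality,

$$G=e^{\theta\beta H'/2}e^{-\theta\beta H_0/2}\quad\text{satisfies}\quad\|G\|\le e^{\theta\beta v}.$$

The projector $Q=\prod_{c\in\mathcal C}(1-\Pi_c)$ commutes with $H'$. Hölder's inequality for Schatten norms yields

$$\operatorname{Tr}Qe^{-\beta H_0}=\big\|Qe^{-\theta\beta H'/2}\,G\,e^{-(1-\theta)\beta H_0/2}\big\|_2^2\le\|G\|^2\big(\operatorname{Tr}Qe^{-\beta H'}\big)^\theta Z^{1-\theta}.$$

The cells of $\mathcal C$ are independent under $H'$, and $\operatorname{Tr}e^{-\beta H'}\le e^{\beta v}Z$. Thus

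$$\operatorname{Tr}\rho Q\le\exp\big[\theta|\mathcal C|(3\beta Cq^{d-1}-2cq^d)\big].\qquad\blacksquare$$

The proof needs no decay of correlations, so it applies at low temperatures in two dimensions as well.

## IV. Performance of the entropy-compression scheme

### A. Thermometers

Following Ref. [4], we read the target temperature from its energy. Let $e_A(T')$ and $s_A(T')$ be the equilibrium energy and entropy per site of an isolated infinite layer. Both are nondecreasing in $T'$. We use only temperatures $T'$ that are regular for this layer, and we write $e_A(0)$ for its ground-state energy per site.

To measure purity, we cover layer $A$ by parallel dimers and fix a two-particle singlet $|\Phi\rangle$, such as the ground state of a Hubbard dimer. The *defect probability* is the largest probability, over all dimers, that the dimer is not in $|\Phi\rangle$. Arrays of singlet dimers are a standard starting point for preparing antiferromagnets [2,3].

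### B. Lowest temperature and comparison with the SEV scheme

Define

$$T_*=\inf\{T'>0:\ s_A(T')>2s_0-\ln4\}.\tag{7}$$

In particular, $T_*=0$ if $s_0<\ln2$.

**Theorem 1.** *(a) If $T'<T_*$, any number-conserving unitary evolution leaves $\liminf_L\langle H_A\rangle/L^d\ge e_A(T')$.*

*(b) If $T'>T_*$ and $\varepsilon>0$, some sequence of global pulses, independent of $L$, gives $\langle H_A\rangle/L^d\le e_A(T')+\varepsilon$.*

*Proof.* (a) The total entropy is conserved, and layer $B$ holds at most $\ln4$ per site. By subadditivity, the final entropy per site $s_f$ of layer $A$ obeys

$$s_f\ge2s_0-\ln4-o(1).\tag{8}$$

Hence $s_f\ge s_A(T')-o(1)$. The Gibbs variational principle gives

$$\langle H_A\rangle/L^d\ge e_A(T')+T'[s_f-s_A(T')]-o(1),$$

which proves the claim.

(b) Let $m=q^d$. In the $A$ half of a cell, consider the spectral subspace with energy per site within $\gamma$ of $e_A(T')$, with $|N-m|\le\gamma m$, and with $S\le\gamma m$. By the Markov bounds in Lemma 3, its Gibbs weight at $T'$ tends to one. Each of its eigenstates has weight at most $e^{-m[s_A(T')-\gamma/T'-o(1)]}$.

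The number of sectors and the spin degeneracies are polynomial in $m$. Some sector $(N_1,S_1)$ therefore occurs in this subspace with multiplicity at least $e^{m[s_A(T')-\gamma/T'-o(1)]}$.

Given a sector $(N,S)$ allowed by Eq. (5), couple these states to the sector $(N-N_1,|S-S_1|)$ of the $B$ half. This produces total spin $S$. By Eq. (4), the resulting multiplicity is at least

$$e^{m[s_A(T')+\ln4-O(\gamma)-o(1)]}.$$

Since $s_A(T')+\ln4>2s_0$, this exceeds $\operatorname{rank}\Pi_c$ for small $\gamma$ and large $q$.

An invariant unitary therefore maps the range of $\Pi_c$ to states whose $A$ half has energy at most $m[e_A(T')+\gamma]$. We apply it to all cells using Lemmas 1 and 2. Atypical cells and bonds between cells add $O(p)+O(1/q)$ to the energy per site. Taking $\gamma$ small and then $q$ large completes the proof. $\blacksquare$

Part (a) applies to the schemes of Refs. [3,4], so neither can go below the limit reached in part (b). If the coolant stays singly occupied, as it does in the Mott limit of the SEV scheme, its capacity is only $\ln2$ per site. Complete purification then requires $s_0\le\frac12\ln2$. The EC scheme doubles this threshold by also storing entropy in the charge states of the coolant.

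The same count covers doping. The $A$ half of each cell can be placed, with probability at least $1-p$, in any fixed singlet state of density $1-\xi$. By Eq. (3), the condition is $s_0<h_2[(1+\xi)/2]$, where $h_2$ is the binary entropy. At $\xi=1/8$ this threshold is about $0.685$.

Appendix C proves that $s_0<\ln2$ at any fixed $T/J$ for sufficiently large $U/t$. Reference [4] uses the ladder with $U=8t$ and $T=t/4$. Numerical data for a single square layer at these parameters lie below $\ln2$ [20], and we expect the same for the ladder. For that particular point, however, Appendix C proves only $s_0<1.08$.

### C. Cooling speed

Theorem 1 gains accuracy by enlarging the cells, and a general gate on a cell costs exponentially many pulses. We now keep the cell size fixed.

**Theorem 2.** *Let $s_0<\ln2$ and $\eta>0$. For every $\varepsilon\in(0,1/2)$, the EC scheme reaches defect probability at most $\varepsilon$ in a time*

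$$\tau\le C(\ln1/\varepsilon)^{1/d+\eta}\tag{9}$$

*with addressed control, and in a time $\tau\le C(\ln1/\varepsilon)^{2+1/d+\eta}$ with global control.*

*Proof.* A pair of sites stores a *bit* through the occupations $(2,0)$ for 0 and $(0,2)$ for 1. Both states are two-particle singlets. A *register* consists of $k$ pairs, and it is *blank* if all its bits are 0. A register that is not blank may contain anything, including spin and excess charge.

We show, for any $s_0$, that any fraction

$$f<1-s_0/\ln4\tag{10}$$

of the sites can be made blank. It suffices to treat small $\varepsilon$.

Fix $f'$ strictly between the two sides of Eq. (10). Fix $\delta\le1/6$, with $1/\delta$ an integer, such that $(1-4\delta)f'>f$. Fix an integer $r\ge3$, and put

$$\kappa=\frac{\ln r}{\ln(r-1)},\qquad\lambda=\lceil2\ln(1/\varepsilon)\rceil.$$

*Stage 1: compression.* Reserve a register of $k=\lceil f'M/2\rceil$ pairs in each cell. Among states with a blank register, the sector $(N,S)$ has the multiplicity of $(N-2k,S)$ on $M-2k$ sites. Since $(1-f')\ln4>s_0$, Eq. (4) shows that this exceeds $\operatorname{rank}\Pi_c$ for every sector in Eq. (5), provided $\gamma$ is small and $q$ is large.

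Lemma 1 thus gives a gate that leaves the register blank on the whole range of $\Pi_c$. Apply it to every cell, and call the resulting registers *raw*. By Eq. (6), any $m$ specified raw registers are all nonblank with probability at most $p^m$. We now fix $q$, independently of $\varepsilon$, so that also

$$2^k\ge r^2,\qquad k\ge1/\delta,\qquad(rp)^\delta\le1/(2e).\tag{11}$$

The projectors specifying which raw registers are blank commute. It is therefore enough to show that the remaining circuit succeeds on a set of such patterns with total probability at least $1-\varepsilon$. Wherever we rely on the action of a gate below, its input contains a valid bit, so Lemma 1 applies. The sector phases and swap phases commute with all occupation numbers and do not affect the logic.

*Stage 2: purification without workspace.* Consider $r$ registers of which at least two are blank, and let $i<i'$ be the first two blank positions. Map them to

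$$(\text{a blank register},\ \text{a register encoding }(i,i'),\ \text{the other }r-2\text{ registers in order}).\tag{12}$$

This map is an invariant isometry, so it extends to an invariant unitary. We call the first register its output.

Arrange these gates in an $r$-ary tree of depth $j$, with raw registers at the leaves. Call a leaf *lost* if it is nonblank, and call a higher node lost if at least $r-1$ of its children are lost. A node that is not lost has a blank output.

A lost root contains an $(r-1)$-ary subtree with $(r-1)^j$ nonblank leaves. Such a subtree has fewer than $(r-1)^j$ internal nodes, each with $r$ choices of the omitted child. Hence $m$ specified disjoint trees all have lost roots with probability at most $(rp)^{m(r-1)^j}$. This is the counting familiar from concatenated fault tolerance [21].

For $1\le g\le\lambda$, a *batch of size $g$* consists of the outputs of $g$ disjoint trees, where $j\ge0$ is minimal with $g(r-1)^j\ge\lambda$. It consumes $gr^j\le r\lambda^\kappa$ raw registers. If $g=\lambda$, then $j=0$ and it consumes exactly $\lambda$.

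The batch *fails* if more than $\delta g$ of its roots are lost. By Eq. (11),

$$\Pr[\text{failure}]\le2^g(rp)^{\delta g(r-1)^j}\le e^{-\lambda}.\tag{13}$$

*Stage 3: sorting.* Suppose that we have a pool of blank registers and a batch of size $g$ that has not failed. One round proceeds as follows.

1. Use $g$ pool bits as flags, flipping each one if the corresponding batch register is nonblank.
2. Copy the flags and sort the copy with Batcher's network [22]. Record the decision of each comparator in a fresh pool bit.
3. Apply the recorded swaps to the batch registers, which brings the blank ones to the front.
4. Undo step 2, leaving the batch registers in place.

The round has $O(\ln^2\lambda)$ layers of gates of fixed size. It needs at most $bg$ pool bits, where $b$ is an integer of order $\ln^2\lambda$.

All pool bits except the original flags return to 0. We remove the $\lceil g/k\rceil$ registers holding the flags from the pool, and we add the first $\lceil(1-\delta)g\rceil$ batch registers. For $g\ge1/\delta$, the pool grows by at least $(1-3\delta)g$ registers.

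To start the pool, take $b/\delta$ batches of size one. Each is blank unless it fails. Thereafter, when the pool has $w$ registers, run a round with $g=\min(\lfloor w/b\rfloor,\lambda)$.

While $g<\lambda$, each round multiplies $w$ by at least $1+1/(4b)$. We therefore reach $g=\lambda$ after $O(\ln^3\lambda)$ batches, having used $R_1=O(\lambda^\kappa\ln^3\lambda)$ raw registers.

We run this procedure separately in cubic blocks of $R$ cells. The block side is the smallest power of two for which $R\ge(R_1+\lambda)/\delta$. Rounds with $g=\lambda$ continue until fewer than $\lambda$ raw registers remain. The final pool has at least

$$(1-3\delta)(1-\delta)R\ge(1-4\delta)R$$

registers, which cover more than a fraction $f$ of the block.

*Error and duration.* A block uses $O(\lambda^{\kappa-1}\ln^3\lambda)$ batches. By Eq. (13), the probability that any of them fails is at most $\varepsilon$.

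Any permutation of the sites of a block takes $O(R^{1/d})$ parallel layers of neighboring swaps [23]. Before each layer of gates, we route the inputs of each gate to consecutive sites on a path through the block. There are finitely many gate types, all independent of $\varepsilon$. Since $R=O(\lambda^\kappa\ln^3\lambda)$, the total duration is

$$\tau=O\big(\lambda^{\kappa-1}\ln^3\lambda\cdot\ln^2\lambda\cdot R^{1/d}\big)=O\big(\lambda^{\kappa-1+\kappa/d}\ln^8\lambda\big).\tag{14}$$

If $s_0<\ln2$, we may take $f=1/2$ and route blank pairs onto all of layer $A$. One more gate on the $A$ half of each cell converts them to copies of $|\Phi\rangle$.

Global control costs a further factor $O(R^2)$ by Lemma 2. Both claimed bounds follow because $\kappa\to1$ as $r\to\infty$. $\blacksquare$

Replacing $\varepsilon$ by $\varepsilon/L^d$ prepares the entire layer with fidelity at least $1-\varepsilon$, in a time polylogarithmic in $L/\varepsilon$.

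Equation (10) also gives an unconditional result at the parameters of Ref. [4]. Since $s_0<1.08$ there, more than a fifth of the sites can be purified. Three such ladders supply enough pure sites for a full layer, at any accuracy.

The next theorem shows that the exponent $1/d$ and the threshold $\ln2$ cannot be improved. Its first part combines locality with the relative-entropy argument used in finite-resource forms of Landauer's principle and the third law [24].

**Theorem 3.** *Evolve $\rho$ for a time $\tau$ under any time-dependent Hubbard Hamiltonian with bounded nearest-neighbor hopping and arbitrary on-site potentials, fields, and interactions. The defect probability satisfies*

$$\varepsilon\ge\exp[-C(1+\tau)^d].\tag{15}$$

*If $s_0>\ln2$, then $\varepsilon\ge c$ for all $\tau$ and all large $L$.*

*Proof.* Let $\mathcal U$ be the evolution. Choose a dimer with defect probability $\varepsilon$, which we may assume to be at most $1/2$. Let $W$ be a number-conserving unitary on it that sends $|\Phi\rangle$ to an orthogonal state, and put $\tilde W=\mathcal U^\dagger W\mathcal U$. The relative entropy obeys

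$$S(\tilde W\rho\tilde W^\dagger\|\rho)=\beta\operatorname{Tr}\rho(\tilde W^\dagger H_0\tilde W-H_0)\le\beta\|[H_0,\tilde W]\|\le C(1+\tau)^d.$$

The last step sums the fermionic Lieb–Robinson bound [25] over the terms of $H_0$. The on-site controls are removed by passing to the interaction picture.

After the evolution, the state $\tilde W\rho\tilde W^\dagger$ has a defect on this dimer with probability at least $1-\varepsilon$. Monotonicity of relative entropy therefore bounds the left side below by $(1-\varepsilon)\ln(1/\varepsilon)-\ln2$. This proves Eq. (15).

Finally, each dimer has entropy at most $h_2(\varepsilon)+\varepsilon\ln15$. For $s_0>\ln2$, Eq. (8) and subadditivity keep $\varepsilon$ away from zero. $\blacksquare$

### D. Approach to the Hubbard ground state

We finally allow a staggered field $-h\sum_x(-1)^xS^z_{(A,x)}$ on the target, where $(-1)^x$ is the sublattice sign. We use the following consequence of Ref. [8]. On any finite bipartite graph, for any $t$ and $U\ge0$, a Hamiltonian of the form (1) in a staggered field $h>0$ has a unique ground state and a gap at least $ch$, with $c$ an absolute constant.

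**Theorem 4.** *Let $s_0<\ln2$. With addressed control and a staggered field, the target reaches*

$$\langle H_A\rangle/L^d\le e_A(0)+\varepsilon t$$

*in a time $O(\varepsilon^{-2d-7/2})$, independent of $L$.*

*Proof.* Run the construction of Theorem 2 with error $\varepsilon^{d+1}$. Omit the last conversion, and place the doubly occupied sites on the even sublattice.

On a dimer $\langle uv\rangle$, offset and field pulses generate $\exp[i\frac\pi2(n_{u\uparrow}-n_{v\uparrow})]$, which reverses the sign of the spin-up hopping. The echo of Eq. (B1) then swaps only the spin-down modes. This produces the Néel state.

Divide layer $A$ into uncoupled cubes with side $\ell$ of order $1/\varepsilon$, and set $h=\varepsilon t$. Each cube is in the ground state of the field term with probability $1-O(\varepsilon)$. Turn on its Hubbard Hamiltonian $H_\square$ linearly over a time $\tau$. The gap stays at least $ch$. The adiabatic theorem [26] bounds the amplitude outside the final ground state by

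$$\frac C\tau\left(\frac{\|H_\square\|}{h^2}+\frac{\|H_\square\|^2}{h^3}\right).$$

Since $\|H_\square\|=O(\ell^d)$, this is at most $\sqrt\varepsilon$ for a suitable $\tau=O(\varepsilon^{-2d-7/2})$.

In the final ground state, the expectation of $H_\square$ exceeds its minimum by at most $h\ell^d$. Excited cubes and the omitted bonds each add $O(\varepsilon t)$ per site. Rescaling $\varepsilon$ by a constant proves the claim. $\blacksquare$

## V. Conclusions

We determined the cooling limit of a closed Hubbard bilayer. Spin-independent pulses approach the temperature $T_*$ of Eq. (7), and no unitary process goes below it. For $s_0<\ln2$, a single coolant layer thus gives an arbitrarily large reduction of temperature, compared with the factor of about two found for the SEV scheme. The time needed to purify the target scales as $(\ln1/\varepsilon)^{1/d+o(1)}$, and a staggered field gives access to the Hubbard ground-state energy in polynomial time.

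These results assume exact pulses and no heating. The prefactors depend on the cell size and are likely to be very large, so we do not claim an advantage over simple ramps on present experimental time scales. Short pulse sequences for small cells, and the removal of $\eta$ from Eq. (9), remain open problems.

## Appendix A: Implementation of invariant gates

We prove Lemma 1. Let $\mathfrak l$ be the complex Lie algebra generated by the operators (2). Let $P^{ij}_{uv}$ project onto $(n_u,n_v)=(i,j)$, and let $P_{\mathbf n}$ project onto a complete occupation pattern $\mathbf n$.

*Conditioned hops.* Conjugation by swap pulses moves the generators to any pair of sites, and commutation with $n_u-n_v$ isolates $K_{uv}$. For a third site $w$, the components $K_{uv}P^{ij}_{uv}$ have distinct joint eigenvalues $(i,1-j)$ under commutation with $D_u-D_w$ and $D_v-D_w$. Hence each component lies in $\mathfrak l$. Commuting the components $01$ and $12$ with their adjoints gives

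$$z_{uv}=P^{10}_{uv}-P^{01}_{uv},\qquad z'_{uv}=P^{21}_{uv}-P^{12}_{uv}.$$

Let $O=FK_{uv}P^{02}_{uv}$, where $F$ depends on the occupations of the other sites. Then

$$[z_{uw},O]=\mathbf 1_{n_w\ne2}\,O,\qquad[z'_{vw},O]=-\mathbf 1_{n_w\ne0}\,O.$$

These factors generate all functions of $n_w$. Thus $\mathfrak l$ contains the set $\mathcal S$ of all operators $a=K_{uv}P_{\mathbf n}$ with $(n_u,n_v)=(0,2)$, together with their adjoints. Each element satisfies $aa^\dagger a=2a$, and at most one element leads from a given pattern to another.

*Products.* Every product of elements of $\mathcal S$ that leads from $\mathbf n$ to $\mathbf n'\ne\mathbf n$ belongs to $\mathfrak l$. We use induction on its length. If an intermediate pattern differs from both $\mathbf n$ and $\mathbf n'$, split the product there as $O_1O_2$. Since $O_2O_1=0$, it equals $[O_1,O_2]$. Otherwise the product alternates between the two patterns and is a multiple of one element of $\mathcal S$.

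Consequently, the linear span $\mathcal B$ of all products satisfies

$$P_{\mathbf n'}\mathcal BP_{\mathbf n}\subset\mathfrak l\qquad(\mathbf n'\ne\mathbf n).\tag{A1}$$

*The span is an ideal.* Call a pattern *mixed* if it has both an empty and a doubly occupied site. Then $P_{\mathbf n}=\frac12a^\dagger a\in\mathcal B$. Let $\pi_{uv}$ be the exact fermionic swap. For mixed $\mathbf n$ we also have $\pi_{uv}P_{\mathbf n}\in\mathcal B$, as the following cases show.

| $(n_u,n_v)$ | $\pi_{uv}P_{\mathbf n}$ |
|---|---|
| $(0,0)$ or $(2,2)$ | $P_{\mathbf n}$ |
| $(1,1)$ | $(K_{uv}K_{vu}-1)P_{\mathbf n}$ |
| $(0,2)$ | $\frac12K_{uv}^2P_{\mathbf n}$ |
| $(0,1)$ | $-K_{wv}K_{uw}P_{\mathbf n}$, where $n_w=2$ |
| $(1,2)$ | $-K_{uw}K_{wv}P_{\mathbf n}$, where $n_w=0$ |

Each $a=K_{uv}P_{\mathbf n}$ with $(n_u,n_v)=(0,2)$ starts from a mixed pattern, so $a\pi\in\mathcal B$ for every swap $\pi$. The span $\mathcal B$ is also stable under adjoints and under conjugation by swaps. It is therefore stable under multiplication by swaps on either side.

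By skew Howe duality [27], the $K_{uv}$ generate the algebra $\bigoplus\mathrm{End}\,\mathcal M_{N,S}$ of invariant operators. Every nonzero $K_{uv}P_{\mathbf n}$ is in $\mathcal S$, or equals $\pm\pi_{uv}P_{\mathbf n}$, or is a multiple of $P_{\mathbf n}$. Hence $\mathcal B$ is a two-sided ideal of this algebra.

*Conclusion.* An unsaturated sector contains a mixed pattern: take $2S$ polarized single fermions and $N/2-S$ doubly occupied sites. The ideal $\mathcal B$ therefore contains the whole summand $\mathrm{End}\,\mathcal M_{N,S}$.

Exchanging an empty and a doubly occupied site shows that at least two patterns occur in this sector. By Eq. (A1), $\mathfrak l$ contains all off-diagonal pattern blocks of the summand, and these generate $\mathfrak{sl}(\mathcal M_{N,S})$. Finite products of pulses form the connected Lie group of their generators [28]. They thus include $\prod\mathrm{SU}(\mathcal M_{N,S})$, taken over the unsaturated sectors. $\blacksquare$

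## Appendix B: How to address sites with global pulses

We prove Lemma 2. Suppose that $O=O_++O_-$ is a sum of commuting parts and that a unitary $\zeta$ satisfies $\zeta O_\pm\zeta^\dagger=\pm O_\pm$. Then

$$e^{-i\phi O/2}\,\zeta\,e^{\mp i\phi O/2}\,\zeta^\dagger=e^{-i\phi O_\pm}.\tag{B1}$$

Start with the hopping on all rungs, and use the tilt pulses

$$\zeta=\exp\Big[i\pi2^{-j}\sum_x(x_a-y_a)n_{(B,x)}\Big]$$

successively for $j=0,\dots,m-1$ along each axis $a$. Each use of Eq. (B1) halves the selected set and doubles the pulse count, up to an additive constant. We obtain hopping pulses on the rungs $x\equiv y\pmod\ell$ at cost $O(\ell^d)$.

Conjugation by offset pulses gives a second rotation axis on these rungs. This yields all layer rotations there, including $e^{-i\phi(n_A-n_B)}$. A pulse of $\sum_xD_{(B,x)}$, conjugated by the selected rung swap and followed by the inverse of the unconjugated pulse, gives $e^{-i\phi(D_A-D_B)}$ on the same rungs.

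Next, apply Eq. (B1) to the even or odd bonds of layer $B$, with $\zeta=e^{i\pi(n_A-n_B)}$ on the selected rungs. This selects one in-plane bond per period. The remaining elementary pulses follow by conjugation with a bounded number of selected swaps. A parallel layer has $O(\ell^d)$ pulses per period, so the total cost is $O(\ell^{2d})$. $\blacksquare$

## Appendix C: Bounds on the initial entropy

*The Mott limit.* Fix $y=\beta J>0$ and let $U/t\to\infty$. We first show that $\psi$, up to a term linear in $y$, converges to the pressure $\psi_H(y)$ of the Heisenberg Hamiltonian $\sum_{\langle uv\rangle}\mathbf S_u\cdot\mathbf S_v$. Reference [29] gives a related comparison.

Up to a constant, the interaction is $\frac U2\sum_uQ_u$, where $Q_u$ projects onto $n_u\ne1$. The hopping on a bond has norm $2t$ and vanishes between states with both ends singly occupied. For $U\ge100t$, the Cauchy–Schwarz inequality gives

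$$\pm t(K_{uv}+K_{vu})\le\tfrac U{25}(Q_u+Q_v)+50J.$$

Apply this to all bonds between cells. Then $H_0$ lies between two Hamiltonians of uncoupled cells, up to $O(J)$ per cut bond, with the boundary interactions changed by bounded factors. At fixed $q$, second-order perturbation theory turns each cell into a Heisenberg model, modified only at its boundary. Letting $q\to\infty$ proves the convergence.

Put $Z_2(y)=e^{3y/4}+3e^{-y/4}$. A trial state of independent rungs gives a lower bound on $\psi_H$. Convexity, applied to a decomposition of the bonds into $2d+1$ perfect matchings, gives an upper bound:

$$\tfrac12\ln Z_2(y)\le\psi_H(y)\le\tfrac12\ln Z_2[(2d+1)y].$$

Near zero, both bounds equal $\ln2$ plus a positive term of order $y^2$. Thus $\psi_H$ is not affine on any interval $[0,y]$, and every supporting line at $y>0$ has intercept below $\ln2$. The entropy $s_0$ is the intercept of the tangent to $\psi$. Tangents of convergent convex functions accumulate only at supporting lines of the limit, so $\limsup_{U/t\to\infty}s_0<\ln2$.

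*The ladder at $U=8t$ and $T=t/4$.* Set $t=1$. The Hamiltonian $H_0$ is the average of two Hamiltonians in which one spin component hops with amplitude 2 and the other is immobile. For every configuration of the immobile component, the one-particle energies have mean square $12+U^2/4=28$. Convexity of $\ln Z$ and concavity of $\ln\cosh\sqrt x$ give

$$\psi(\beta')\le\ln[4\cosh(\sqrt7\beta')].$$

A product of rung ground states has energy $-\sqrt5$ per site, so the variational principle gives $e_0\le-\sqrt5+s_0/4$. We insert this into $s_0\le\psi(\beta')+\beta'e_0$ at $\beta'=0.4$ and find

$$s_0\le\frac{\ln[4\cosh(0.4\sqrt7)]-0.4\sqrt5}{0.9}<1.08.$$
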